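\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{pb}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Classification of $T$-systems]{Congruences of lines in $\p^5$ and the classification of $T$-systems of four conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The congruences of lines in $\p^5$ associated with linearly degenerate Temple systems of conservation laws are classified. There are three kinds: linear congruences, congruences of Monge-Amp\`ere type, and a new family of multidegree $(1,3,4)$, whose focal locus consists of a cubic scroll and two $3$-spaces. In every $\p^n$ we bound the degree of the focal scheme of such a congruence. The congruence is linear exactly when the bound is attained, and exactly when the focal scheme is locally Cohen-Macaulay of codimension two.
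\end{abstract}

\maketitle

\section*{Introduction}

In 1891 Castelnuovo \cite{Cas} studied the families of lines in $\p^4$ defined by three linear complexes, and found that a general one consists of the trisecants of a projected Veronese surface. More than a century later, Agafonov and Ferapontov \cite{AF01} met the same families in the theory of conservation laws.

Consider a system $u_t=f(u)_x$ in $d=n-1\ge2$ unknowns, where $f$ is a holomorphic germ whose Jacobian $Df$ has distinct eigenvalues $\lambda_1,\dotsc,\lambda_d$, with eigenvectors $\xi_1,\dotsc,\xi_d$. It is a \emph{$T$-system} if the integral curves of each $\xi_i$ are straight lines along which $\lambda_i$ is constant. Equivalently, for small $t$,
\begin{equation}\label{eq:T}
f(u+t\xi_i(u))=f(u)+t\lambda_i(u)\xi_i(u),\qquad i=1,\dotsc,d.
\end{equation}
Let $L_u\subset\p^n$ be the line joining $(1,0,u)$ and $(0,1,-f(u))$. Condition \eqref{eq:T} says that the developable surfaces of this family of lines are planar pencils. We call its Zariski closure $B\subset\Gr(1,n)$ a \emph{$T$-congruence}, and consider it up to projectivities; these correspond to reciprocal transformations of the system \cite{AF01}. We say that $B$ is \emph{linear} if it lies in $n-1$ independent linear complexes.

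\begin{pb}
Classify the $T$-congruences in $\p^n$. Which of them are linear?
\end{pb}

For $n\le4$ they are all linear \cite{AF01}. Linear congruences in $\p^5$ and their systems were studied in \cite{DM05} and \cite{AF05}. Following a suggestion in \cite{AF01}, De Poi and Mezzetti \cite{DM07} showed that Boillat's completely exceptional Monge-Amp\`ere equations of order four \cite{Boi} give nonlinear $T$-congruences in $\p^5$, whose focal threefolds are not quadratically normal. See \cite{DM09} for higher order and \cite{Aga} for a more recent account. To our knowledge, the problem has remained open for every $n\ge5$.

We solve it for $n=5$. The answer contains a third family.

\begin{thm}\label{thm:main}
A $T$-congruence $B$ in $\p^5$ lies in exactly $4-k$ independent linear complexes, where $k\in\{0,1,2\}$, and one of the following holds.
\begin{enumerate}
\item $k=0$, and $B$ is linear.
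\item $k=1$, and in suitable coordinates $f$ is the solution of
\begin{equation}\label{eq:MA}
\alpha(f)+\beta(u)=0,\qquad \det\bigl(\alpha(u),\beta(u),\beta(f)\bigr)=\theta(u,f).
\end{equation}
Here $\alpha,\beta\colon\C^4\to\C^3$ are linear maps, and $\theta$ is a linear combination of the Pl\"ucker coordinates $1,u_i,f_i,u_if_j-u_jf_i$.
\item $k=2$, and in suitable coordinates $u=(u_1,u_2,u')$, with $u'\in\C^2$,
\begin{equation}\label{eq:new}
\begin{gathered}
f(u)=\bigl(u_1,\,-u_2,\,(R-S)(R+S)^{-1}u'\bigr),\\
R=N_1+u_1N_2,\qquad S=N_3+u_2N_4.
\end{gathered}
\end{equation}
Here the $N_i$ are constant $2\times2$ matrices such that $N_1$, $N_3$ and the commutator $[N_1^{-1}N_2,N_3^{-1}N_4]$ are invertible. The multidegree of $B$ is $(1,3,4)$, and its foci fill a cubic scroll and two $3$-spaces.
\end{enumerate}
Conversely, if $f$ is determined by four linear complexes, by \eqref{eq:MA} or by \eqref{eq:new}, and $Df$ has distinct eigenvalues, then $u_t=f(u)_x$ is a $T$-system. All three values of $k$ occur.
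\end{thm}

The Monge-Amp\`ere systems of \cite{DM07} are the case $\alpha(y)=(y_1,y_2,y_3)$, $\beta(y)=-(y_2,y_3,y_4)$ of \eqref{eq:MA}.

The proof regards $B$ as a foliation of $\p^n$ and studies its conormal sheaf, a point of view used for foliations of $\p^3$ in \cite{CJM}. This also answers the second part of the problem in all dimensions. Let $X$ be the closure of the set of foci of the general lines of $B$. The degree of a subscheme of codimension two will mean the degree of its top-dimensional part.

\begin{thm}\label{thm:general}
The lines of a $T$-congruence $B$ in $\p^n$ are the leaves of a foliation of degree $n-2$. Its singular scheme $F$, which we call the focal scheme, contains $X$, and
\begin{equation*}
\deg F\le\tfrac12(n^2-3n+4),\qquad H^1(\II_X(n-3))\ne0.
\end{equation*}
The following are equivalent:
\begin{enumerate}
\item[(a)] $B$ is linear;
\item[(b)] $\deg F=\frac12(n^2-3n+4)$;
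\item[(c)] $F$ is locally Cohen-Macaulay of pure codimension two.
\end{enumerate}
\end{thm}

In Theorem~\ref{thm:main} one has $\deg F=7-k$. One consequence is that the Monge-Amp\`ere sextic threefold is not locally Cohen-Macaulay, contrary to what is stated in \cite{DM07}; see Remark~\ref{rmk:CM}. That $T$-congruences have order one is already asserted in \cite{DM07}. We include a proof, since we need the local description that comes with it.

We do not obtain a complete list for $n\ge6$. However, formula \eqref{eq:new} gives, for every $n\ge5$, $T$-congruences lying in only two independent linear complexes.

Theorem~\ref{thm:general} is proved in Section~\ref{sec:1}. In Section~\ref{sec:2} we count the linear complexes through a $T$-congruence in $\p^5$ and derive the equations \eqref{eq:MA}. Section~\ref{sec:3} treats the new family and completes the proof of Theorem~\ref{thm:main}.

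\section{$T$-congruences in $\p^n$}\label{sec:1}

We work over $\C$ and write $\p^n=\p(V)$ and $d=n-1$. A linear complex $\omega\in\Lambda^2V^*$ is identified with the section $\omega(P,dP)$ of $\Omega_{\p^n}(2)$. The first lemma is the classical count of orders of vanishing.

\begin{lem}
A $T$-congruence has dimension $d$.
\end{lem}

\begin{proof}
Take affine coordinates in $u$-space such that the base point is $0$ and the $\xi_i(0)$ are the coordinate vectors. Let $g(u)\not\equiv0$ be the restriction of a form of degree $m$ in the Pl\"ucker coordinates. By \eqref{eq:T}, these coordinates are affine functions of $t$ on the line $u+t\xi_i(u)$. Hence $D^{m+1}g(\xi_i,\dotsc,\xi_i)\equiv0$. The lowest homogeneous part of $g$ therefore has degree at most $m$ in each variable. So the Hilbert function of $B$ is at most $(m+1)^d$.
\end{proof}

Let $B^\circ\subset B$ be the dense Zariski open set where $B$ is locally the graph of a map $f$ whose Jacobian has distinct eigenvalues. By analytic continuation, \eqref{eq:T} holds throughout $B^\circ$. A line $L_u\in B^\circ$ belongs to $d$ pencils of $B$. Their centres, the \emph{foci}, and their planes are
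\begin{equation*}
P_i(u)=(\lambda_i,1,\lambda_iu-f(u)),\qquad \Pi_i(u)=\gen{L_u,(0,0,\xi_i)}.
\end{equation*}

Fix $u$ and $i$, and let $w$ vary in a small $(d-1)$-dimensional disc through $u$ transversal to $\xi_i$. Put $R_1(w)=(1,0,w)$ and $R_2(w)=(0,0,\xi_i(w))$. Modulo $R_1$, the derivative of $P_i$ in a direction $\delta$ is $(0,0,(\lambda_i-Df)\delta)$. Consequently
\begin{equation}\label{eq:chart}
(z_1,z_2,w)\longmapsto P_i(w)+z_1R_1(w)+z_2R_2(w)
\end{equation}
is a chart of $\p^n$ at $P_i(u)$. In this chart the foci $P_i$ form the submanifold $z=0$, and the planes $\Pi_i$ are given by $w=\text{const}$. The line $L_{w+t\xi_i(w)}$ is the radial line $z_2=tz_1$ in such a plane.

\begin{prop}\label{prop:fol}
The congruence $B$ has order one. Its lines are the leaves of a section $v\in H^0(T_{\p^n}(d-2))$ whose zero scheme $F$ has codimension two. A line $L\in B^\circ$ meets $F$ exactly at its foci, and in the chart \eqref{eq:chart} the section $v$ is a unit times $z_1\partial_{z_1}+z_2\partial_{z_2}$.
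\end{prop}

\begin{proof}
Let $L=L_u$. The map $((x_0:x_1),u')\mapsto(x_0,x_1,x_0u'-x_1f(u'))$ is a local isomorphism at the nonfocal points of $L$. Thus the lines near $L$ foliate a neighbourhood of $L$ minus small discs around the foci. Near the foci we use all the radial lines of \eqref{eq:chart}, which belong to $B$ because $B$ is closed. The two descriptions agree on the overlaps. We obtain a neighbourhood $\mathcal U$ of $L$ and a holomorphic section of the incidence variety of $B$ over the complement in $\mathcal U$ of the submanifolds $z=0$.

A general line of $\p^n$ near $L$ lies in this complement, so its inverse image in the incidence variety has a component of degree one over it. This inverse image is irreducible by Bertini's theorem \cite[Theorem~3.3.1]{Laz}. Hence $B$ has order one.

The resulting foliation is defined by some $v\in H^0(T_{\p^n}(e))$ without divisorial zeros. On $\mathcal U$ it is the foliation just described. So $v|_L$ is a section of $T_L(e)$ with exactly $d$ simple zeros, and $e=d-2$.
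\end{proof}

In particular $F$ is smooth at the foci of the lines of $B^\circ$, and $X$ is a union of components of $F$. We represent $v$ by a vector of forms of degree $d-1$. Then $\II_F$ is generated by the coordinates of $P\wedge v(P)$, which are the Pl\"ucker coordinates of the line of $B$ through $P$. Contraction with $v$ gives an exact sequence
\begin{equation}\label{eq:E}
0\to\EE\to\Omega_{\p^n}(2)\to\II_F(d)\to0.
\end{equation}
The sheaf $\EE$ is reflexive of rank $d$, and $H^0(\EE)$ is the space of linear complexes containing $B$. From $c(\Omega_{\p^n}(2))=(1+h)^{n+1}/(1+2h)$ we get
\begin{equation}\label{eq:k}
c_1(\EE)=0,\qquad k:=c_2(\EE)=\tfrac12(n^2-3n+4)-\deg F.
\end{equation}
Outside $F$, the sheaf $\EE$ is a subbundle of $\Omega_{\p^n}(2)$. In the chart \eqref{eq:chart} it is free, with basis
\begin{equation}\label{eq:basis}
dw_1,\dotsc,dw_{d-1},\quad z_1dz_2-z_2dz_1.
\end{equation}

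\begin{lem}\label{lem:triv}
Let $L\in B^\circ$ and let $\Pi$ be the plane of one of its pencils. Then $\EE|_L$ is trivial. If $\EE$ is locally free along $\Pi$, then $\EE|_\Pi$ is trivial.
\end{lem}

\begin{proof}
Let $L=L_u$ and $\Pi=\Pi_i(u)$, and write $\partial_m=\partial/\partial w_m$. At $w=u$ the vectors $P_i,R_1,R_2,\partial_mP_i$ form a basis of $V$. Let $A$ be the space of skew forms $\omega$ such that, for all indices,
\begin{equation*}
\omega(P_i,R_a)=0,\qquad \omega(\partial_mP_i,R_a)+\omega(P_i,\partial_mR_a)=0,\qquad \omega(\partial_lP_i,\partial_mP_i)=0.
\end{equation*}
The $d$ numbers $\omega(P_i,\partial_mP_i)$ and $\omega(R_1,R_2)$ are coordinates on $A$. The first two conditions say that $\omega$ is tangent to $B$ along the pencil $L_{u+t\xi_i}$. Since pencils are lines in the Pl\"ucker space, $\omega$ contains all $d$ pencils through $L_{u+t\xi_i}$, for small $t$.

Each $\omega\in A$ gives a section of $\Omega_{\p^n}(2)|_\Pi$ annihilating $v$. We claim that near $L$ it comes from a section of $\EE|_\Pi$, necessarily unique. This is clear away from the foci. At $P_i$ it is a combination of the forms \eqref{eq:basis}, and the values of the coefficients at $P_i$ are the above coordinates of $\omega$.

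At $P_j$, $j\ne i$, use the chart \eqref{eq:chart} for $j$. The line $L_{u+t\xi_i}$ has equations $z_2=\tau(t)z_1$, $w=w(t)$, and $(t,z_1)$ are coordinates on $\Pi$. Let $a_1dz_1+a_2dz_2$ be the $dz$-part of $\omega$. Then $a_1+\tau a_2=0$. Moreover $a_2$ vanishes for $z_1=0$, because $\omega$ contains the $j$-th pencil through $L_{u+t\xi_i}$. Hence
\begin{equation*}
a_1dz_1+a_2dz_2=(a_2/z_1)(z_1dz_2-z_2dz_1)
\end{equation*}
with $a_2/z_1$ holomorphic. This proves the claim.

We have obtained a map $A\otimes\OO_\Pi\to\EE|_\Pi$ near $L$, which is an isomorphism at $P_i$. As $c_1(\EE)=0$, its determinant is a nonzero constant on $L$. If $\EE$ is locally free along $\Pi$, the map extends to $\Pi$ by Hartogs' theorem, again with constant nonzero determinant.
\end{proof}

\begin{cor}\label{cor:indep}
Linearly independent global sections of $\EE$ are independent at every point of every $L\in B^\circ$. If $M\subset\p^n$ is a general linear subspace of positive dimension, then $H^0(\EE|_M(-1))=0$. Finally, $k\ge0$, and $h^0(\EE|_M)\ge d-k$ for a general plane $M$.
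\end{cor}

\begin{proof}
A nonzero section cannot vanish on a line along which $\EE$ is locally free and trivial, since the conormal bundle of the line is a sum of copies of $\OO(-1)$. This gives the first assertion. By semicontinuity $\EE$ is trivial on a general line of $\p^n$, which gives the second, also for the dual of $\EE$. On a general plane $\EE$ is locally free, and Serre duality gives $H^2(\EE|_M(l))=0$ for $l\ge-2$. The last assertions now follow from $\chi(\EE|_M(-1))=-k$ and $\chi(\EE|_M)=d-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The degree bound is the inequality $k\ge0$. On $X$ we have $v(P)=s(P)P$ for some $s\in H^0(\OO_X(n-3))$. If $s$ came from a form, the components of $v(P)-s(P)P$ would have degree $d-1$ and vanish at $d$ points of every $L\in B^\circ$. They would be zero, which is absurd. So $H^1(\II_X(n-3))\ne0$.

If (a) holds, Corollary~\ref{cor:indep} gives a map $\OO^d\to\EE$ with nonzero constant determinant. It is an isomorphism by reflexivity. By \eqref{eq:E}, condition (c) means that $\EE$ is locally free, so (a) implies (c). If (c) holds, $\EE$ is trivial on a plane by Lemma~\ref{lem:triv}, so $k=0$, which is (b).

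Assume (b). On a general plane $\EE$ has $d$ independent sections. They are independent along a general line, so they trivialize $\EE$ on the plane. We conclude by Horrocks' argument (cf.\ \cite{AY}). Let $M'\subset M$ be consecutive members of a general flag, with $\dim M'\ge2$ and $\EE|_{M'}$ trivial. The maps $H^1(\EE|_M(l-1))\to H^1(\EE|_M(l))$ are onto, and these groups vanish for $l\ll0$ because $\EE|_M$ is reflexive. So they all vanish. The $d$ sections then lift to $M$ and trivialize $\EE|_M$. By induction $\EE\cong\OO^d$, which gives (a).
\end{proof}

\begin{lem}\label{lem:deg}
Let $Y$ be a component of $X$ containing exactly $\nu$ foci of a line $L\in B^\circ$. Then either $Y$ is a linear space and $\nu=1$, or $\deg Y\ge\nu+1$. The number of linear components of $X$ is at most $h^0(\EE)$. In particular, $\deg X\ge n$ if $B$ is not linear.
\end{lem}

\begin{proof}
For the first assertion we may assume $\nu\ge2$. Then $Y$ is nondegenerate, since its secants fill $\p^n$. Choose $P\in Y$ outside the hyperplanes
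\begin{equation*}
H_i=\gen{L,T_{P_i}X}=\gen{L,(0,0,\xi_j)\mid j\ne i}.
\end{equation*}
The plane $\gen{L,P}$ meets $Y$ transversally at the $\nu$ foci. Its intersection with $Y$ is therefore finite, as a curve in it would meet $L$. This intersection has at least $\nu+1$ points.

If $P_i$ lies on a linear component, the lines meeting that component form a linear complex containing $B$. At a nonfocal point of $L$ the corresponding $1$-form has kernel $H_i$, and the hyperplanes $H_i$ are independent.
\end{proof}

\begin{rmk}
For $n\le4$, Lemma~\ref{lem:deg} and Theorem~\ref{thm:general} give a new proof of the theorem of Agafonov and Ferapontov. Indeed, a nonlinear $T$-congruence would satisfy $n\le\deg F<\frac12(n^2-3n+4)$.
\end{rmk}

\section{Linear complexes and Monge-Amp\`ere equations}\label{sec:2}

In this section $n=5$, so $k=7-\deg F$. By Theorem~\ref{thm:general} and Lemma~\ref{lem:deg}, a nonlinear $T$-congruence has $k=1$ or $k=2$. We first lift the sections of $\EE$ from a plane to $\p^5$.

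\begin{prop}\label{prop:count}
A $T$-congruence in $\p^5$ lies in at least $4-k$ independent linear complexes.
\end{prop}

\begin{proof}
Let $\tilde B\to B$ be a projective resolution which is an isomorphism over $B^\circ$. Let $q\colon\Lambda\to\tilde B$ be the universal line, and $p\colon\Lambda\to\p^5$ the evaluation map, which is birational. Denote by $h$ and $\sigma$ the pull-backs of the hyperplane and Pl\"ucker classes. The quartics $P\wedge v(P)$ define the map $\p^5\dashrightarrow\Gr(1,5)$, which is a morphism on $\Lambda$. Thus
\begin{equation}\label{eq:pull}
\II_F(3)\cdot\OO_\Lambda\cong\OO_\Lambda(\sigma-h).
\end{equation}
For a general linear subspace $M$ of codimension $r\le2$, put $\tilde M=p^{-1}(M)$, and let $B_M\subset\tilde B$ be the scheme of lines contained in $M$. By Bertini's and Kleiman's theorems \cite{Kle}, $\tilde M$ is smooth and irreducible, and $B_M$ is empty or smooth of codimension $2r$. For a hyperplane $H$, the map $\tilde H\to\tilde B$ is the blow-up of $B_H$. Its exceptional divisor $E_H=q^{-1}(B_H)$ has class $\sigma-h$.

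We show that $B_H$ is irreducible. Let $E$ be a $p$-exceptional prime divisor. If $E$ dominates $\tilde B$, then $p(E)$ is a component of $X$. Otherwise $E=q^{-1}(D)$ for a prime divisor $D$, and $p(E)$ is a union of lines. So either $\dim p(E)\ge2$, and $E\cap\tilde H$ is irreducible by Bertini's theorem, or $p(E)$ is a line, and $E\cap\tilde H\cong D$. It follows that $\Lambda\to\p^5$ and $\tilde H\to H$ have the same number of exceptional prime divisors. The Picard numbers therefore satisfy $\rho(\tilde H)=\rho(\Lambda)=\rho(\tilde B)+1$. Hence $B_H$ has exactly one component.

Next we show that
\begin{equation}\label{eq:r}
h^0(\tilde M,\sigma-h)\le r\qquad(r=0,1,2).
\end{equation}
For $r=0$, the class $\sigma-h$ is negative on the fibres of $q$. For $r=1$, it is the class of the exceptional divisor of a blow-up. For $M=H\cap H'$, it is the class of the surface $G=E_H\cap\tilde M$. This surface is the blow-up of $B_H$ at the finite set $B_M$, and $E_{H'}$ cuts on it the sum of the exceptional curves. Since $G$ is irreducible, $h^0(\OO_G(G))=1$. Thus $h^0(\OO_{\tilde M}(G))\le2$.

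Now restrict \eqref{eq:E} to $M$ and twist:
\begin{equation*}
0\to\EE|_M(-1)\to\Omega_M(1)\oplus\OO_M^{\,r}\to\II_F(3)\cdot\OO_M\to0.
\end{equation*}
The first sheaf has no sections. The second has $h^0=r$ and $h^1=0$. The third has $h^0\le r$, by \eqref{eq:pull} and \eqref{eq:r}. Hence $H^1(\EE|_M(-1))=0$ for $\dim M=3,4,5$. All sections of $\EE$ on a general plane therefore lift to $\p^5$, and Corollary~\ref{cor:indep} concludes the proof.
\end{proof}

\begin{prop}\label{prop:MA}
If $h^0(\EE)=3$, then $k=1$ and $B$ is given by equations \eqref{eq:MA}.
\end{prop}

\begin{proof}
Put $\NN=H^0(\EE)$. If $\omega\in\NN$ has rank two, its kernel is a $3$-space met by every $L\in B^\circ$. Near $L$, the $1$-form $\omega$ can vanish only on $X$, by Corollary~\ref{cor:indep}. Hence:

\smallskip
\noindent$(*)$ \emph{The kernel of a form of rank two in $\NN$ is a component of $X$. In particular, there are finitely many such forms up to scalars.}
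\smallskip

The map $\NN\otimes\OO\to\EE$ is a subbundle along every $L\in B^\circ$, hence in codimension one. Its cokernel is then torsion free, and we have
\begin{equation}\label{eq:W}
0\to\NN\otimes\OO\to\EE\to\II_W\to0,
\end{equation}
where $W$ misses the lines of $B^\circ$ and has degree $k\in\{1,2\}$. At points of codimension at least three, \eqref{eq:W} shows that $\II_W$ has depth at least two. So $W$ has pure dimension three and no embedded points. Let $W_1$ be a reduced irreducible component of $W$; it is not a component of $X$.

\emph{Step 1: $W_1$ is a $3$-space, isotropic for $\NN$.}
At a general $P\in W_1$ the sheaf $\EE$ is free and the three sections are dependent. So $P$ is in the kernel of a nonzero $\omega_P\in\NN$, which has rank four by $(*)$. Such kernels are lines, so a two-dimensional family of them is needed to cover $W_1$. It follows that the general form in $\NN$ has rank four, and that $W_1$ is the closure of the union of the kernels of all the forms of rank four in $\NN$. In particular, $W_1$ is the only component of $W$. The forms killing $P$ make up a linear space and are finite in number up to scalars. Thus $P\mapsto\omega_P$ is a dominant rational map $W_1\dashrightarrow\p(\NN)$.

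Since $\deg W_1\le2$, there is a hyperplane $\p(V')\supset W_1$. The restrictions of the forms of $\NN$ to $V'$ have rank at most two. A linear space of decomposable $2$-forms either consists of multiples of one linear form, or equals $\Lambda^2A$ with $\dim A=3$.

Suppose the second case occurs. Then restriction to $V'$ is injective on $\NN$. Let $L\in B^\circ$ be general and $P=L\cap\p(V')$. Some nonzero $\omega\in\NN$ satisfies $\omega(P,V')=0$. Also $\omega(P,L)=0$, so $P\in\ker\omega$. As $P\notin W_1$, the form $\omega$ has rank two. By $(*)$ we may take it independent of $L$, and $P$ is the focus of $L$ on $\ker\omega$. These foci are dense in $\ker\omega$, so $\ker\omega\subset V'$. Then $\omega|_{V'}=0$, a contradiction.

In the first case there is a four-dimensional subspace $U\subset V$ isotropic for $\NN$. It contains the kernel of each form of rank four, so $W_1=\p(U)$.

\emph{Step 2: $W=W_1$.}
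Take coordinates $(x_0,x_1,y)$, where $x_0,x_1$ are general equations of $U$. A basis of $\NN$, written as a vector, has the form
\begin{equation*}
\boldsymbol\omega=x_0\wedge\alpha+x_1\wedge\beta+\gamma\,x_0\wedge x_1,
\end{equation*}
with $\alpha,\beta\colon\C^4\to\C^3$ linear and $\gamma\in\C^3$. By $(*)$ we have $x_0\wedge x_1\notin\NN$, so the images of $\alpha$ and $\beta$ span $\C^3$. Adding suitable multiples of $x_0,x_1$ to $y$, we may assume $\gamma=0$. As a vector of $1$-forms,
\begin{equation*}
\boldsymbol\omega=x_0\,\alpha(dy)-\alpha(y)\,dx_0+x_1\,\beta(dy)-\beta(y)\,dx_1.
\end{equation*}
The uniqueness of $\omega_P$ shows that the cross product $\Delta(y)=\alpha(y)\times\beta(y)$ is not identically zero, and $\omega_P=\Delta(y)\cdot\boldsymbol\omega$ for general $P=(0,0,y)$. We have
\begin{equation}\label{eq:Delta}
\Delta\cdot\boldsymbol\omega=x_0\varphi_0+x_1\varphi_1,\qquad
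\varphi_0=\Delta\cdot\alpha(dy),\quad\varphi_1=\Delta\cdot\beta(dy).
\end{equation}
At a general $P\in W_1$ the forms $\varphi_0,\varphi_1$ are independent, because $\omega_P$ has rank four, and the components of $\boldsymbol\omega$ span $\gen{dx_0,dx_1}$. So the maximal minors of $\NN\otimes\OO\to\Omega_{\p^5}(2)$ generate $(x_0,x_1)$ at $P$. They lie in the ideal of maximal minors of $\NN\otimes\OO\to\EE$, which is $\II_W$ by the Hilbert-Burch theorem. Hence $W=W_1$ and $k=1$.

\emph{Step 3: the components of $\Delta$ have no common factor.}
Otherwise, since $P\mapsto\omega_P$ is dominant, $\Delta$ is a linear form times a surjective linear map $\mu\colon\C^4\to\C^3$. From $\mu\cdot\alpha=\mu\cdot\beta=0$ and the Koszul complex we get $\alpha=a\times\mu$ and $\beta=b\times\mu$ with $a,b\in\C^3$. These vectors are independent, since $\Delta\ne0$. For every $c\in\gen{a,b}$, the $2$-form $c\cdot\boldsymbol\omega$ is then divisible by the linear form $\det(a,b,\mu)$. This contradicts $(*)$.

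\emph{Step 4: the equations.}
Lift $x_0,x_1\in H^0(\II_W(1))$ to $\eta_0,\eta_1\in H^0(\EE(1))$. Then
\begin{equation*}
x_1\eta_0-x_0\eta_1=\Delta'\cdot\boldsymbol\omega
\end{equation*}
for a vector $\Delta'$ of quadrics. Changing the lifts, we may assume that $\Delta'$ depends only on $y$. It is nonzero, for otherwise $\eta_0/x_0$ would be a fourth section of $\EE$. Setting $x_0=x_1=0$ gives $\Delta'\cdot\alpha(y)=\Delta'\cdot\beta(y)=0$. By Step~3 we may rescale so that $\Delta'=\Delta$.

Now \eqref{eq:Delta} gives $x_1(\eta_0-\varphi_1)=x_0(\eta_1+\varphi_0)$. Hence $\eta_0=\varphi_1+x_0\theta$ for a $1$-form $\theta$ with linear coefficients. The Euler field annihilates $\eta_0$ and $\varphi_1$, so $\theta\in\Lambda^2V^*$.

A general line of $B$ misses $W$ and meets $x_1=0$ at a nonfocal point $(1,0,u)$. It therefore has a direction $(0,1,-f)$ there. At this point $\boldsymbol\omega$ and $\eta_0$ generate $\EE$, so they determine the direction. Their values on it are
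\begin{equation*}
-\alpha(f)-\beta(u)\qquad\text{and}\qquad\theta(u,f)-\det(\alpha(u),\beta(u),\beta(f)).
\end{equation*}
This gives \eqref{eq:MA}.
\end{proof}

\begin{rmk}\label{rmk:CM}
The proof gives a resolution
\begin{equation*}
0\to\OO(-2)\xrightarrow{(x_1,-x_0,-\Delta)}\OO(-1)^2\oplus\OO^3\to\EE\to0.
\end{equation*}
For the Monge-Amp\`ere congruences of \cite{DM07}, the equations $x_0=x_1=\Delta=0$ define a twisted cubic $C$. By \eqref{eq:E}, the sheaf $\OO_F$ has local projective dimension two on $F\setminus C$ and three along $C$. So $F$ has no embedded points and, having degree six, it is the sextic threefold of \cite{DM07}. This threefold is therefore not Cohen-Macaulay along $C$. The mapping cone recovers the Betti numbers $12,22,16,6,1$ found there. The constant rank of the map $\OO(-7)^6\to\OO(-6)^{16}$, which is checked in \cite{DM07}, only bounds the local projective dimension of $\OO_F$ by three.
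\end{rmk}

\section{Congruences with focal locus of degree five}\label{sec:3}

We first construct the new congruences, in any dimension. Let $e=n-3\ge2$. Let $V_1=\gen{e_1,e_2}$ and $V_2=\gen{e_3,e_4}$ be complementary subspaces of $\C^4$, and let $N$ be a linear map from $\C^4$ to the space of $e\times e$ matrices. Put $N_i=N(e_i)$, and assume that $N_1$, $N_3$ and $N_1+N_3$ are invertible. Let $B_N$ be the closure of the family of lines of $\p(\C^4\oplus\C^e)$ joining
\begin{equation}\label{eq:BN}
(a,N(a)c)\quad\text{and}\quad(b,N(b)c),\qquad a\in V_1,\ b\in V_2,\ c\in\C^e.
\end{equation}
Take $a=e_1+u_1e_2$ and $b=e_3+u_2e_4$, so that $N(a)=R$ and $N(b)=S$ in the notation of \eqref{eq:new}. Passing to the sum and difference of the two points \eqref{eq:BN}, we see that $B_N$ is the congruence of the flux \eqref{eq:new}, with $u'=(R+S)c\in\C^e$.

\begin{prop}\label{prop:ex}
The congruence $B_N$ is a $T$-congruence whenever $Df$ has distinct eigenvalues. It lies in exactly two independent linear complexes if and only if $[N_1^{-1}N_2,N_3^{-1}N_4]$ is invertible. Both conditions hold for general $N$.
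\end{prop}

\begin{proof}
If $u_1$ varies while $u_2$ and $c$ are fixed, then $u$ moves on a line and $f-u$ is constant. If $u_2$ varies while $u_1$ and $c$ are fixed, then $u$ moves on a line and $f+u$ is constant. This gives \eqref{eq:T} for the eigenvalues $1$ and $-1$. For the other eigenvalues, those of $(R-S)(R+S)^{-1}$, it holds because $f$ is affine in $u'$.

Write a skew form on $\C^4\oplus\C^e$ as
\begin{equation*}
\omega_0(y,y')+m(y)z'-m(y')z+{}^tz\,\Theta z',
\end{equation*}
where $m(y)$ is a row vector linear in $y$. Evaluate it on \eqref{eq:BN} and separate the degrees in $c$. It contains $B_N$ if and only if, for all $a\in V_1$ and $b\in V_2$,
\begin{equation*}
\omega_0(a,b)=0,\quad m(a)N(b)=m(b)N(a),\quad {}^tN(a)\Theta N(b)={}^tN(b)\Theta N(a).
\end{equation*}
The first condition has a two-dimensional space of solutions. In the second, put $m_i=m(e_i)$ and $\kappa=m_1N_3$. Three of its four equations give
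\begin{equation*}
m_3=\kappa N_1^{-1},\qquad m_2=\kappa N_1^{-1}N_2N_3^{-1},\qquad m_4=\kappa N_3^{-1}N_4N_1^{-1}.
\end{equation*}
The fourth becomes $\kappa\,[N_1^{-1}N_2,N_3^{-1}N_4]=0$. So $m=0$ is the only solution exactly when the commutator is invertible. In that case also $\Theta=0$, since each row of ${}^tN(y)\Theta$ is a solution $m(y)$.

The last assertion is clear, as the commutator of two general matrices of size $e\ge2$ is invertible.
\end{proof}

We return to $\p^5$. If $k=2$, then $\deg X=\deg F=5$ by Lemma~\ref{lem:deg}. Moreover $h^0(\EE)=2$, by Theorem~\ref{thm:general} and Propositions~\ref{prop:count} and~\ref{prop:MA}.

\begin{lem}\label{lem:quintic}
If $k=2$, then $B$ has multidegree $(1,3,4)$ and $X=X_1\cup X_2\cup Y$. Here $X_1,X_2$ are $3$-spaces, $Y$ is a nondegenerate cubic threefold containing two foci of a general line, and $\dim(X_i\cap Y)\le1$.
\end{lem}

\begin{proof}
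By Lemma~\ref{lem:deg}, $X$ consists of a component $Y$ of degree $\nu+1$ containing $\nu$ foci, and of $4-\nu$ linear spaces, with $\nu\ge2$.

We use the notation of Proposition~\ref{prop:count}, and denote a hyperplane and its equation by the same letter. The cubic $H(v)|_H$ corresponds under \eqref{eq:pull} to the divisor $E_H$. So the lines of $B$ in a general $H$ sweep out a cubic, and the second entry of the multidegree is $3$.

Let $M=H\cap H'$ be a general $3$-space, and let $\Gamma\subset M$ be defined by the cubics $H(v)$ and $H'(v)$. Its support consists of $F\cap M$ and the finitely many lines of $B_M$, so it is a curve of degree $9$. By Kleiman's theorem these lines belong to $B^\circ$ and occur with multiplicity one. At a general point of any component of $X\cap M$, the space $M$ is transversal both to $X$ and to the plane of the pencil centred there. By Proposition~\ref{prop:fol}, the two cubics generate the ideal of $X\cap M$ at that point. Hence $B_M$ consists of $9-5=4$ lines.

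These lines are pairwise disjoint. Indeed, only one leaf passes through a nonfocal point. The leaves through a focus are the lines of its pencil, and if two of them lay in $M$, all would.

Let $Q\subset M$ be the smooth quadric through three of the four lines. It does not contain $X\cap M$. Otherwise a general line of their ruling would meet $X$ in at least four points, and $Q$ would lie in $\Gamma$. On the other hand, $Q$ contains the section of each linear component of $X$, since that section is a line with three points on $Q$. So the irreducible curve $Y\cap M$ does not lie on $Q$. It contains $3\nu$ foci lying on $Q$, whence $3\nu\le2(\nu+1)$ and $\nu=2$.

These six foci are then all the points of $Y\cap Q$. Since $X$ is smooth at the foci, $Y\cap M$ misses the lines $X_i\cap M\subset Q$. This proves the last assertion.
\end{proof}

\begin{prop}\label{prop:two}
If $k=2$, then $B$ is projectively equivalent to some $B_N$.
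\end{prop}

\begin{proof}
The threefold $Y$ has minimal degree, so it is a rational normal scroll, possibly a cone \cite{EH}. It is thus the locus where a $2\times3$ matrix $A$ of linear forms has rank at most one, and $M_c=\{P\mid A(P)c=0\}$ is a $3$-space for every $c\in\p^2$. For $P\notin Y$ the kernel of $A(P)$ is spanned by the vector $c(P)$ of its signed $2\times2$ minors. This identifies $\p^5\setminus Y$ with an open subset of the $\p^3$-bundle over $\p^2$ with fibres $M_c$. Consequently, if $\psi$ is an irreducible form on $\p^2$, then $\psi(c(P))$ is irreducible.

A line of $B^\circ$ contains two points where $A$ has rank at most one, so it lies in some $M_c$. Its focus on $X_i$ is outside $Y$. Hence $c\colon X_i\dashrightarrow\p^2$ is dominant, and $M_c\cap X_i$ is a line for general $c$. The lines of $B$ in $M_c$ fill $M_c$ and join these two lines, which are therefore skew. It follows that $X_1$ and $X_2$ span $\p^5$, and that the line $X_1\cap X_2$ misses a general $M_c$.

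Choose coordinates $(y,z)\in\C^4\oplus\C^2$ with $X_i=\{y\in V_i\}$, and write
\begin{equation*}
A(y,z)\,c=Z(c)z+K(c)y,
\end{equation*}
where the matrices $Z(c)$ and $K(c)$ are linear in $c$. We have just seen that $\delta(c)=\det Z(c)$ is not identically zero. Let $J$ be the involution of $\C^4$ equal to $1$ on $V_1$ and to $-1$ on $V_2$. The line of $B$ through a general $P=(y,z)$ lies in $M_{c(P)}$ and projects onto $\gen{y,Jy}$. So its direction is
\begin{equation*}
v'(P)=\bigl(\delta(c)Jy,\ -\adj(Z(c))K(c)Jy\bigr),\qquad c=c(P).
\end{equation*}
This vector has degree five, while $v$ has degree three. Thus $P\wedge v'=g\,(P\wedge v)$ for a quadratic form $g$. The coordinates of $y\wedge Jy$ have no common factor, so $g$ divides $\delta(c(P))$. By the irreducibility noted above, $g=\psi(c(P))$ for a linear factor $\psi$ of $\delta$.

Let $c$ be a general point of the line $\psi=0$. On $M_c$ we have $P\wedge v'=0$ and $\delta(c)=0$, so
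\begin{equation}\label{eq:adj}
\adj(Z(c))K(c)Jy=0\quad\text{on }M_c.
\end{equation}
We claim that $Z(c)=0$. If not, $Z(c)$ has rank one; let $\kappa$ span its left kernel. The linear form $\mu=\kappa K(c)$ is nonzero, since $M_c$ has codimension two, and $M_c$ projects onto $\{\mu=0\}\subset\C^4$. By \eqref{eq:adj}, $\mu\circ J$ is proportional to $\mu$. So $\mu$ vanishes on $V_1$ or on $V_2$, say on $V_1$ for general $c$ in the line. Then $M_c\cap X_1$ contains a plane.

This plane lies in $X_1\cap\{g=0\}$, which is a quadric surface because $c|_{X_1}$ is dominant. So the same plane occurs for two different points $c$. It then lies in $Y$, contrary to Lemma~\ref{lem:quintic}. The claim follows.

Hence $Z(c)=\psi(c)Z_0$ with $Z_0$ invertible. Choose coordinates $c=(c_0,c')$ with $\psi=c_0$. Then
\begin{equation*}
A(y,z)\,c=c_0(Z_0z+K_0y)-N(y)c'
\end{equation*}
for a constant matrix $K_0$ and a $2\times2$ matrix $N(y)$ of linear forms. Take $Z_0z+K_0y$ as the new coordinate $z$; this does not change the equations of $X_1,X_2$. For $c_0=1$ we get $M_c=\{z=N(y)c'\}$, and the lines in $M_c$ meeting $X_1$ and $X_2$ are the lines \eqref{eq:BN}.

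Since $X_i\not\subset Y$, the matrix $N$ is invertible at a general point of $V_i$. So $N_1$, $N_3$ and $N_1+N_3$ are invertible for general bases of $V_1$ and $V_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $k$ by \eqref{eq:k}; we have seen that $k\in\{0,1,2\}$. If $k=0$, then $\EE\cong\OO^4$ and $B$ is linear. If $k=1$, then $h^0(\EE)=3$ by Theorem~\ref{thm:general} and Proposition~\ref{prop:count}, and Proposition~\ref{prop:MA} applies. If $k=2$, then $h^0(\EE)=2$, and the assertions follow from Lemma~\ref{lem:quintic} and Propositions~\ref{prop:two} and~\ref{prop:ex}.

The converse for \eqref{eq:new} is Proposition~\ref{prop:ex}. Suppose that $f$ is determined by four linear complexes or by \eqref{eq:MA}, and let $Df\,\xi=\lambda\xi$ at a point $u$. The line $(u+t\xi,f+t\lambda\xi)$ is tangent to the graph of $f$, and all Pl\"ucker coordinates are affine functions of $t$ on it. In the case \eqref{eq:MA}, the linear equations give $\beta(\xi)=-\lambda\alpha(\xi)$. The three columns of the determinant therefore change by multiples of the single vector $t\alpha(\xi)$, so the determinant is affine in $t$ too. Thus each defining equation is affine in $t$ and vanishes together with its derivative at $t=0$. It vanishes identically, which is \eqref{eq:T}.

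Finally, general linear congruences have $k=0$, the nonlinear Monge-Amp\`ere congruences of \cite{DM07} have $k=1$, and a general $B_N$ has $k=2$.
\end{proof}

\end{document}
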